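# THE TIME-DEPENDENT KRAMERS RATE IN ANY DIMENSION: INCUBATION AND OVERSHOOT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiali obtained a Smoluchowski equation from a path integral and argued, for a one-dimensional square double well, that its chemical rate is not monotonic in time. We analyze this rate in the high-barrier limit, for smooth bistable potentials in any dimension. Its behavior is governed by a geometric function $G$ of the starting point, which vanishes exactly when a shortest Agmon path to the saddle passes through the bottom of the well. With $\varepsilon$ the noise strength, the maximal rate is $e^{(G+o(1))/\varepsilon}$ times the Kramers rate. In the interior of $\{G=0\}$ and at the bottom of the well, under one nondegeneracy condition, there is no overshoot in the limit. The normalized rate then approaches an explicit increasing profile, uniformly over all times, after an explicit incubation time of order $\ln(1/\varepsilon)$. For symmetric potentials we also find the duration of the overshoot, which is of order $1/\varepsilon$.

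PACS numbers: 05.40.-a, 82.20.Db, 05.10.Gg

## 1. Introduction

The theory of Kramers [1] gives the rate of a reaction once the reactant has forgotten how it was prepared. For high barriers this stationary rate is rigorously known in any dimension [2–4]. The earlier stage, in which the flux builds up from zero, is less well understood. It matters whenever the reaction competes with a faster process, as in nuclear fission [5].

Badiali [6] reached this question from quantum dissipation. Using a transformation of van Kampen [7], he converted the equation satisfied by a Euclidean path integral into a Smoluchowski equation. For a particle started at the center of one well of a square bistable model, he recovered a rate of Kramers form and argued that it is approached from above. That argument is incomplete. It relies on the second excited state, which is even and orthogonal to the ground state, and so contributes nothing to the population of a half box. It therefore leaves open when an overshoot occurs, how large it is and how long it lasts.

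The closest earlier work is that of Shneidman [8]. Using matched asymptotic expansions in one dimension, he found a transient profile whose shape depends only on the ratio of the curvatures at the well and at the barrier. We claim no novelty for that one-dimensional picture. Other approximate and numerical treatments are found in [5, 9, 10], and the influence of the starting point on hazard rates is discussed in [11]. On the rigorous side, relaxation within one well has a cutoff profile in total variation [12], exit times from a saddle have known limit laws [13, 14], and one-dimensional reactive paths have Gumbel durations [15]. These results do not give the transient flux, which is exponentially small and must be controlled in relative terms.

In what follows we find the exponential size of the overshoot for every starting point, in any dimension. Where there is no overshoot we prove a time-dependent Kramers formula with all its constants. To our knowledge the geometric criterion, the size and duration of the overshoot, and the multidimensional formula are new.

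The plan is the following. Section 2 introduces the equation and the geometry of its paths, and states the result. Section 3 estimates the propagator inside the well. Section 4 carries this estimate to the saddle and calculates the rate. Section 5 concludes, and two technical lemmas are proved in the Appendix.

## 2. The Smoluchowski equation and its paths

### 2.1 The equation of motion and the chemical rate

The equation of motion of [6] is $\partial_t\phi=\frac{\hbar}{2m}\Delta\phi-\frac1\hbar u\phi$. Measure $u$ from the ground state energy and write the ground state as $e^{-\theta V/2}$. Put $\varepsilon=1/\theta$ and take $2m/\hbar\theta$ as the unit of time. Then $P=\phi e^{-\theta V/2}$ satisfies

$$\partial_tP=\varepsilon\Delta P+\nabla\cdot(P\nabla V).\tag{1}$$

This is also Kramers' overdamped equation at temperature $\varepsilon$. We fix $V$ and let $\varepsilon\to0$. The associated diffusion is $dX=-\nabla V(X)\,dt+\sqrt{2\varepsilon}\,dW$, with generator $L=\varepsilon\Delta-\nabla V\cdot\nabla$.

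We assume that $V\in C^\infty(\mathbb R^n)$ has exactly three critical points, all nondegenerate:

- a reactant minimum at $0$, with $V(0)=0$;
- a product minimum, where $V\le0$;
- a saddle $z$ of index one and height $V_*=V(z)$, whose two descending flow lines end at the two minima.

Outside a compact set we assume $|\nabla V|\ge c$, $|\mathrm{Hess}\,V|\le C|\nabla V|^2$ and $V(y)\ge c|y|$.

Let $\varphi_t$ be the flow of $-\nabla V$. The reactant basin $A$ and the product basin $B$ are separated by the stable manifold $\Sigma$ of $z$. For a starting point $x\in A$, the product population, the flux and the rate are

$$N(t,x)=\mathbb P_x(X_t\in B),\qquad J=\partial_tN,\qquad k(t)=\frac{J}{N_{eq}-N}.\tag{2}$$

Here $N_{eq}\ge c$ is the equilibrium probability of $B$. Thus $k$ is the logarithmic decay rate of the time-dependent part of the reactant population.

Let $H$ and $H_z$ be the Hessians at $0$ and $z$. Let $\omega$ be the smallest eigenvalue of $H$, and $\Pi$ the orthogonal projection on its eigenspace. Let $-\mu$ be the negative eigenvalue of $H_z$, with unit eigenvector $v$ pointing into $A$. We use the known fact [2–4, 16] that the spectrum of $-L$ consists of the simple eigenvalues $0$ and $k_\infty$ and a subset of $[c,\infty)$, where

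$$k_\infty=(1+o(1))\frac{k_+}{N_{eq}},\qquad k_+=\frac{\mu}{2\pi}\sqrt{\frac{\det H}{|\det H_z|}}\;e^{-V_*/\varepsilon}.\tag{3}$$

### 2.2 The geometry of the potential

The Agmon distance $d(y,y')$ is the infimum of $\int|\nabla V|\,|dc|$ over paths $c$ from $y$ to $y'$. It is a proper length metric inducing the usual topology, so shortest paths exist. The length of a path is at least the variation of $V$ along it. Equality forces the path to run along flow lines. Define

$$Q(y,y')=\tfrac12[d(y,y')+V(y')-V(y)],\qquad \Gamma(y,y')=\tfrac12[V(y)+V(y')-d(y,y')].$$

The function $Q$ satisfies the triangle inequality and vanishes along descending flow lines. Also $Q(y,y')\ge V(y')-V(y)$ and $\Gamma(y,y')\le\min(V(y),V(y'))$.

The quantity that governs the rate is

$$G(x)=\Gamma(x,z)=V_*-Q(x,z)=\tfrac12[d(x,0)+d(0,z)-d(x,z)].\tag{4}$$

On $A$ we have $0\le G<V_*$, the last inequality because no descending path leads from $x$ to $z$. Let $A_0$ be the interior of $\{x\in A:G(x)=0\}$. Then $A_0\cup\{x\in A:G(x)>0\}$ is open and dense in $A$.

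The approach to the minimum is described by

$$\xi(x)=\lim_{t\to\infty}e^{\omega t}\varphi_t(x)=\Pi x+\int_0^\infty e^{\omega s}\,\Pi\,[H\varphi_s(x)-\nabla V(\varphi_s(x))]\,ds .$$

Near $0$, Gronwall's lemma gives $|\varphi_s(x)|\le Ce^{-\omega s}|x|$ and $|D\varphi_s|\le Ce^{-\omega s}$. The formula then follows by variation of constants, and $\xi$ is $C^1$ with $D\xi(0)=\Pi$. Since $\xi=e^{\omega t}\xi\circ\varphi_t$, it is an open map from $A$ to the range of $\Pi$.

Parametrize the unstable manifold of $z$ so that $\varphi_t(\gamma(r))=\gamma(re^{\mu t})$ and $\gamma(r)=z+rv+O(r^2)$. Put $\zeta=\xi(\gamma(1))$. The condition $\zeta\ne0$ says that the reaction path enters the well along a slowest direction. It always holds when $n=1$.

### 2.3 The main result

**Theorem.** *Let $x\in A$ be fixed and let $\varepsilon\to0$.*

*(a) Size of the overshoot. We have*

$$\varepsilon\ln\sup_{t>0}\frac{k(t)}{k_\infty}\longrightarrow G(x).$$

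*(b) Incubation. Suppose $\zeta\neq0$ and $x\in A_0\cup\{0\}$. Put*

$$(\alpha,\Lambda)=(\omega,\,-\omega\,\xi(x)\cdot\zeta)\ \text{ if }x\in A_0,\qquad(\alpha,\Lambda)=(2\omega,\ \omega|\zeta|^2/2)\ \text{ if }x=0 .$$

*Then $\Lambda>0$ and*

$$\sup_{t>0}\Big|\frac{k(t)}{k_\infty}-\Phi(t-t_\varepsilon)\Big|\longrightarrow0,\tag{5}$$

*where*

$$t_\varepsilon=\frac1\alpha\ln\frac\Lambda\varepsilon+\frac1{2\mu}\ln\frac{\mu}{2\varepsilon},\qquad \Phi(s)=\int_0^\infty\exp\big(-r-e^{-\alpha s}r^{-\alpha/2\mu}\big)\,dr.\tag{6}$$

*(c) Duration of the overshoot. Suppose $V$ is invariant under a hyperplane reflection exchanging the minima. Then for every $\tau>0$,*

$$\varepsilon\ln\sup_{t\ge\tau/\varepsilon}\frac{k(t)}{k_\infty}\longrightarrow\max\big(G(x)-2\mu\tau,\,0\big).$$

*(d) Location of the two regimes. If $\xi(x)\cdot\zeta>0$, then $G(x)>0$. If $\xi(x)\cdot\zeta<0$, then $\varphi_t(x)\in A_0$ for all large $t$.*

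By (d), both regimes occur in every neighborhood of the minimum when $\zeta\ne0$.

### 2.4 The shortest path to the saddle

We first prove the first half of (d). Suppose that the angle $\vartheta$ between $\xi(x)$ and $\zeta$ is less than $\pi/2$. Take $a$ on the orbit of $x$ and $b$ on $\gamma$, both at a small Euclidean distance $r$ from $0$. Up to $o(r)$ they lie in the directions of $\xi(x)$ and $\zeta$.

Identify the span of these vectors with a subspace of $\mathbb C$. There the metric is $(\omega|w|+O(|w|^2))|dw|$. The curve along which $w^2$ describes a straight segment gives

$$d(a,b)\le\omega r^2\sin\vartheta+o(r^2),\qquad\text{whereas}\qquad V(a)+V(b)=\omega r^2+o(r^2).$$

Hence $d(x,z)\le V(x)-V(a)+d(a,b)+V_*-V(b)<V(x)+V_*$ for small $r$. This says $G(x)>0$.

**Lemma 1.** *Let $\zeta\ne0$ and $x\in A_0\cup\{0\}$. The only shortest path from $x$ to $z$ is the path $\mathcal C$ that descends along the flow to $0$ and then climbs $\gamma$. If $x\in A_0$, then $\xi(x)\cdot\zeta<0$.*

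*Proof.* On $A_0$ we have just seen that $\xi\cdot\zeta\le0$. The inequality is strict because $\xi$ is open. In particular $0\notin A_0$.

Since $Q(x,z)\le Q(\varphi_t(x),z)$, the function $G$ does not increase along the flow. As $\varphi_t$ is open, $A_0$ is forward invariant. On $A_0$ we have $d(\cdot,z)=V+V_*$. So $V$ decreases at unit rate along a shortest path to $z$, and the path follows the flow until it reaches $0$.

The remaining length is $V_*$, so $V$ then increases at unit rate. This is possible only along $\gamma$. ∎

### 2.5 Estimates on the exponential scale

Put $\ell=\ln(1/\varepsilon)$ and $t_*=\varepsilon^{-2}$, and let $\mathbb B(y,\rho)$ denote a closed Euclidean ball. Define the propagator by

$$\mathbb P_y(X_t\in dy')=p_t(y,y')\,\nu(dy'),\qquad \nu(dy)=Z^{-1}e^{-V(y)/\varepsilon}dy,\qquad Z=\frac{(2\pi\varepsilon)^{n/2}}{\sqrt{\det H}}.$$

It is symmetric. We set $p_t=0$ for $t\le0$. It then solves $\partial_tp=Lp$ in either variable, except at $t=0$, $y=y'$. Norms $\|\cdot\|$ are taken in $L^2(\nu)$.

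We use two standard facts.

*The lower bound of Freidlin and Wentzell* [17]. The function $Q(y,y')$ is the infimum of the action $\frac14\int|\dot c+\nabla V(c)|^2dt$ over paths of any duration from $y$ to $y'$. For each $\delta>0$ and each neighborhood $O$ of $y'$, there is $T$ such that, for small $\varepsilon$,

$$\mathbb P_y(X_T\in O)\ge e^{-(Q(y,y')+\delta)/\varepsilon}.\tag{7}$$

*The interior estimate.* For $y$ in a compact set, the equation $\partial_tf=Lf$ has uniformly smooth, bounded coefficients in the variables $(t/\varepsilon,y/\varepsilon)$. Hence $f$ and its derivatives at $(t,y)$ are bounded by a power of $1/\varepsilon$ times the mean of $|f|$ over $[t-\varepsilon,t]\times\mathbb B(y,\varepsilon)$.

The matching upper bounds are also of Freidlin–Wentzell type. They are proved in the Appendix in the form we need.

**Lemma 2.** *Let $K$ be compact and $\delta>0$. For $\rho$ small, then $\varepsilon$ small, and all $y,y'\in K$,*

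$$\mathbb P_y\big(X\text{ visits }\mathbb B(y',\rho)\text{ before }t_*\big)\le e^{-(Q(y,y')-\delta)/\varepsilon},\tag{8}$$

$$p_t(y,y')\le e^{(\Gamma(y,y')+\delta)/\varepsilon}\qquad\text{if }0<t\le t_*\text{ and }t+|y-y'|\ge\delta,\tag{9}$$

$$\mathbb P_y\big(X\text{ stays in }K,\text{ at distance}>\rho\text{ from all critical points, until time }\ell\big)\le e^{-c\ell/\varepsilon}.\tag{10}$$

## 3. Relaxation inside the well

Lemma 2 loses a factor $e^{\delta/\varepsilon}$. In this Section we remove that loss near the minimum. We treat two cases together.

| | $w$ | $f(t,w)$ | $\alpha$ | $q(w)$ |
|---|---|---|---|---|
| Case I ($x\ne0$) | $(y,y')$ | $p_t(y,y')$ | $\omega$ | $\omega\,y\cdot\Pi y'$ |
| Case II ($x=0$) | $y'$, with $y=0$ | $p_t(0,y')$ | $2\omega$ | $-\frac\omega2\,y'\cdot\Pi y'$ |

Put $\mathcal V(w)=V(y)+V(y')$ and $\beta=\alpha/2\omega$. In Case I we average the equations in $y$ and in $y'$. In both cases we obtain

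$$\partial_tf=\mathcal Lf,\qquad\mathcal L=\beta\,(\varepsilon\Delta_w-\nabla\mathcal V\cdot\nabla_w).$$

### 3.1 Comparison with the harmonic path integral

Let $\omega_i$ be the eigenvalues of $H$, and put $\rho_i=e^{-\omega_it}$. In an eigenbasis, the propagator of the potential $\frac12y\cdot Hy$ is Mehler's kernel

$$m_t=\prod_i(1-\rho_i^2)^{-1/2}\,e^{M_t/\varepsilon},\qquad M_t(w)=\sum_i\omega_i\,\frac{2\rho_iy_iy_i'-\rho_i^2(y_i^2+y_i'^2)}{2(1-\rho_i^2)}.$$

For any $T,\delta'>0$ there is $r>0$ such that, uniformly for $|w|\le r$ and $0<t\le T$,

$$e^{-\delta'(1+|w|^2/\varepsilon)}m_t-o(1)\le f\le e^{\delta'(1+|w|^2/\varepsilon)}m_t+o(1).\tag{11}$$

To see this, use the Feynman–Kac formula

$$p_t(y,y')=\frac{Z\,e^{\mathcal V/2\varepsilon-|y-y'|^2/4\varepsilon t}}{(4\pi\varepsilon t)^{n/2}}\;\mathbb E\exp\Big[-\int_0^t\Big(\frac{|\nabla V|^2}{4\varepsilon}-\frac{\Delta V}2\Big)ds\Big],$$

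where the expectation is over the bridge of $\sqrt{2\varepsilon}\,W$ from $y$ to $y'$. The integrand is bounded below by $-C$.

Given $\delta''>0$, on a small ball $\mathbb B(0,r_0)$ we have $(1-\delta'')|Hy|\le|\nabla V|\le(1+\delta'')|Hy|$ and $|\Delta V-\mathrm{tr}H|\le\delta''$. Bridges leaving this ball contribute at most $Ct^{-n/2}\exp(Cr^2/\varepsilon-cr_0^2/\varepsilon t)$, both for $V$ and for the quadratic potentials with Hessians $(1\pm\delta'')H$. This is $o(1)$ if $r$ is small.

On the other bridges we compare $V$ with these two quadratic potentials. Replacing $H$ by $(1\pm\delta'')H$ changes $\ln m_t$ by at most $C_T\delta''(1+|w|^2/\varepsilon)$, because the part that is singular as $t\to0$ does not depend on $H$. This proves (11).

### 3.2 Extension to long times

**Lemma 3.** *For each $\delta\in(0,1)$ there are $T,r>0$ such that, uniformly for $|w|\le r$ and $T\le t\le t_*$,*

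$$\exp\Big[\frac{e^{-\alpha t}(q-\delta|w|^2)}{\varepsilon}-\delta\Big]-o(1)\le f\le\exp\Big[\frac{e^{-\alpha t}(q+\delta|w|^2)}{\varepsilon}+\delta\Big]+o(1).$$

*Proof.* We construct a supersolution and a subsolution. Let $\mathcal D=\beta\nabla\mathcal V\cdot\nabla-\alpha$. Since $H\Pi=\omega\Pi$ and $H\ge\omega$, near $w=0$ we have

$$\mathcal Dq=O(|w|^3),\qquad\mathcal D|w|^2\ge-C|w|^3,\qquad\mathcal D|w|^3\ge\tfrac\alpha4|w|^3 .$$

Put $\delta_t=\delta/2-C_1e^{-\alpha t}$ and

$$\Theta_\pm=e^{-\alpha t}(q\pm\delta_t|w|^2\pm\kappa|w|^3),\qquad f_\pm=\exp(\Theta_\pm/\varepsilon\pm\delta_t).$$

Work on a small ball $|w|\le r_1\le1/\kappa$, at times when $\delta_t\ge0$. There $|\nabla\Theta_\pm|^2\le Ce^{-2\alpha t}|w|^2$ and $|\Delta\Theta_\pm|\le Ce^{-\alpha t}$. Hence

$$\pm\frac{(\partial_t-\mathcal L)f_\pm}{f_\pm}\ge\frac{e^{-\alpha t}}\varepsilon\Big[\Big(\frac{\kappa\alpha}4-C\Big)|w|^3+(\dot\delta_t-Ce^{-\alpha t})|w|^2\Big]+\dot\delta_t-Ce^{-\alpha t},$$

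with $C$ depending only on $V$. Fix $\kappa$ and $C_1$ so large that the right side is nonnegative.

Next we compare at an initial time. As $T\to\infty$, the prefactor of $m_T$ tends to $1$ and $M_T=e^{-\alpha T}(q+o(1)|w|^2)$. Choose $T$ large, with $\delta_T\ge\delta/4$, and then apply (11) with $\delta'\le\delta e^{-\alpha T}/8$. After decreasing $r_1$, we get $f_--o(1)\le f\le f_++o(1)$ at $t=T$ on $|w|\le r_1$.

Run the $\mathcal L$-diffusion from $w$ until time $t-T$ or until it reaches the sphere $|w'|=r_1$. Itô's formula propagates the two inequalities to time $t$, up to the contributions of $f$ and $f_-$ from the sphere.

On the sphere, $f\le e^{(\mathcal V/2+o(1))/\varepsilon}$ by (9), since $\Gamma\le\mathcal V/2$. Also $f_-\le e^{\mathcal V/2\varepsilon}$ if $T$ was taken large. The components of the $\mathcal L$-diffusion are independent copies of $X$ run at speed $\beta\le1$. By (8), the probability of exiting near $w'$ is at most $e^{-(\mathcal V(w')-\mathcal V(w)-\delta'')/\varepsilon}$, with $\delta''$ arbitrarily small. So the sphere contributes at most

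$$C\exp\Big[\Big(\mathcal V(w)-\tfrac12\min_{|w'|=r_1}\mathcal V+2\delta''\Big)\Big/\varepsilon\Big].$$

This is $o(1)$ for $|w|\le r$ if $r$ is small. Taking also $\kappa r\le\delta/2$ finishes the proof. ∎

### 3.3 Points on opposite sides of the minimum

Suppose that $\xi(x)\cdot\zeta<0$, or that $x=0$ and $\zeta\neq0$. Put

$$a=\varphi_S(x),\qquad b=\gamma(e^{\mu S}).$$

Let $w_S=(a,b)$ in Case I and $w_S=b$ in Case II. As $S\to\infty$, $e^{\omega S}w_S$ tends to $w_\infty=(\xi(x),\zeta)$ or $\zeta$ respectively. In both cases $q(w_\infty)=-\Lambda<0$, with $\Lambda$ given by the formulas of the Theorem. For $\delta\in(0,1)$ define

$$g_\pm(t)=\exp\big[\pm\delta-(1\mp\delta)\Lambda e^{-\alpha t}/\varepsilon\big].$$

These are translates of fixed functions, so they are bounded and uniformly continuous, uniformly in $\varepsilon$.

We claim that, for some large $S$, there are small open balls $O_a\ni a$ and $O_b\ni b$, with closures in $A$, such that

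$$g_-(t+S/\beta)-o(1)\le f(t,w)\le g_+(t+S/\beta)+o(1)\tag{12}$$

uniformly for $t\in(-\infty,t_*]$ and $w\in O_a\times O_b$ (in Case II, $w\in O_b$).

Apply Lemma 3 with a parameter $\delta_1\le\delta$ such that $\delta_1|w_\infty|^2<\delta\Lambda/2$. This gives (12) for $t\ge T$ when $S$ is large, because $e^{-\alpha t-2\omega S}=e^{-\alpha(t+S/\beta)}$.

For $t\le T$, note that $tM_t(w_\infty)$ is negative and extends continuously to $t=0$ with a negative value. So $M_t(w)\le-c|w|^2/t$ on $(0,T]$ in a cone around $w_\infty$. Using (11) with $\delta'<c/2T$ and $S$ large, we find $f=o(1)$ near $w_S$ for $t\le T$. Since $g_-(t+S/\beta)=o(1)$ at these times, (12) follows.

We can now finish the proof of (d). Let $\xi(x)\cdot\zeta<0$. By (12), $p_t\le3$ on $O_a\times O_b$. Comparison with (7) gives $Q(a',b')\ge V(b')$ there. For $y=\varphi_t(a')$ it follows that $Q(y,b')\ge V(b')$, that is, $d(y,b')\ge V(y)+V(b')$.

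The only shortest path from $0$ to $z$ is $\gamma$. By compactness, for $t$ large every shortest path from $y\in\varphi_t(O_a)$ to $z$ meets $O_b$, at a point $b'$. Then

$$d(y,z)=d(y,b')+d(b',z)\ge V(y)+V_* .$$

Thus $G=0$ on the open set $\varphi_t(O_a)$, which proves (d).

## 4. The chemical rate in the bistable potential

We now return to the observable (2). We first reduce the rate to the flux, and then calculate the flux from the density near the saddle.

### 4.1 The size of the overshoot

For $y\in\Sigma$ we have $Q(y,z)=0$, and so $Q(x,y)\ge Q(x,z)$. Cover $\Sigma\cap\{V\le h\}$ and $\{V=h\}$ by finitely many small balls, with $h$ large. By (8),

$$N(t,x')\le e^{-(Q(x,z)-\delta)/\varepsilon}\qquad\text{for }t\le t_*\text{ and }x'\text{ near }x.\tag{13}$$

In particular $N=o(1)$ up to time $t_*$.

For $t\ge t_*$ the spectral theorem gives $N_{eq}-N=c_1e^{-k_\infty t}$ plus a remainder. The remainder and its derivative are at most $Cp_2(x,x)^{1/2}\nu(\mathbb R^n)^{1/2}e^{-ct}\le e^{C/\varepsilon-ct}$. Evaluating at $t_*$ shows that $c_1=N_{eq}+o(1)$. Therefore, uniformly in $t$,

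$$\frac{k(t)}{k_\infty}=(1+o(1))\frac{J(t)}{k_+}\quad(t\le t_*),\qquad\qquad\frac{k(t)}{k_\infty}=1+o(1)\quad(t\ge t_*).\tag{14}$$

The function $N$, extended by zero to negative times, solves $\partial_tN=LN$ on $\mathbb R\times A$. The interior estimate and (13) give $|J|\le e^{-(Q(x,z)-2\delta)/\varepsilon}$ for $t\le t_*$.

Conversely, apply (7) to a point of $B$ close to $z$. There is $T$ with $N(T,x)\ge e^{-(Q(x,z)+\delta)/\varepsilon}$, and $\max_{t\le T}J\ge N(T,x)/T$. Together with (3), (4) and (14), these two bounds prove (a).

### 4.2 The density near the saddle

Assume the hypotheses of (b), so that $\Lambda>0$ by Lemma 1. Put $F(t,y)=p_t(x,y)$. We move the two arguments in (12) outwards along the two branches of $\mathcal C$, first from $a$ to $x$ and then from $b$ to $z$. One argument serves for both steps.

Let $(y_0,y_1,y_2)$ be $(x,a,b)$ in the first step and $(z,b,x)$ in the second. Let $O$ be the ball around $y_1$ introduced in Section 3.3. Let $U$ be the open set of points at distance less than $\rho$ from the arc of $\mathcal C$ joining $y_0$ to $y_1$, and at which $V>V(y_1)$. For small $\rho$ we have $y_2\notin\overline U$ and $\mathcal C\cap\partial U=\{y_1\}$.

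If $\sigma$ is the exit time from $U$, Itô's formula gives $p_t(y,y')=\mathbb E_y\,p_{t-\sigma}(X_\sigma,y')$ for $y\in U$ and $y'\notin\overline U$. By (8) and (9), when $(y,y')$ is near $(y_0,y_2)$, exits near a point $y''\in\partial U\setminus O$ contribute with an exponent at most slightly larger than

$$\Gamma(y'',y_2)-Q(y_0,y'')=\tfrac12\big[d(y_0,y_2)-d(y_0,y'')-d(y'',y_2)\big].$$

Here we used $d(y_0,y_2)=V(y_0)+V(y_2)$. This exponent is strictly negative. Otherwise $y''$ would lie on a shortest path from $x$ to $z$, contrary to Lemma 1. By compactness of $\partial U\setminus O$,

$$p_t(y,y')=\mathbb E_y\big[p_{t-\sigma}(X_\sigma,y');\,X_\sigma\in O\big]+o(1)\tag{15}$$

uniformly for $t\le t_*$ and $(y,y')$ in a fixed neighborhood of $(y_0,y_2)$.

In the first step, $X$ follows the flow on bounded time intervals, so $\sigma\to S$ and $X_\sigma\to a$ in probability. After shrinking $O_b$, (12) and (15) give

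$$g_-(t+S)-o(1)\le F(t,y')\le g_+(t+S)+o(1),\qquad y'\in O_b,\ t\le t_*.\tag{16}$$

For $x=0$ the first step is omitted, since (16) is then (12).

The second step shows at once that

$$0\le F\le3\qquad\text{on a fixed neighborhood of }z,\text{ for all }t\le t_*.\tag{17}$$

To find the limit we need the exit time. The next lemma is a version of known results [13, 14], and is proved in the Appendix.

**Lemma 4.** *Let $X_0=z+\sqrt\varepsilon\,\eta$ and $R=\eta\cdot v+\sqrt2\int_0^\infty e^{-\mu s}\,v\cdot dW_s$. For each fixed $S'$,*

$$\sup_{t\le\ell/2\mu+S'}\big|X_t-\gamma(\sqrt\varepsilon Re^{\mu t})\big|\to0\quad\text{in probability.}$$

The variable $R$ is Gaussian with mean $\eta\cdot v$ and variance $1/\mu$. On $\{R<0\}$ the path leaves $U$ outside $O_b$, with probability tending to one. On $\{R>0\}$ we have $X_\sigma\to b$ and $\sigma-S+\mu^{-1}\ln(\sqrt\varepsilon R)\to0$ in probability. By (15) and (16), $F(t,z+\sqrt\varepsilon\eta)$ lies, up to $o(1)$, between the two numbers

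$$\mathbb E\big[g_\pm\big(t+\mu^{-1}\ln(\sqrt\varepsilon R)\big);\,R>0\big].$$

The definition of $t_\varepsilon$ gives

$$\varepsilon^{-1}\Lambda e^{-\alpha t}(\sqrt\varepsilon R)^{-\alpha/\mu}=e^{-\alpha(t-t_\varepsilon)}(\mu R^2/2)^{-\alpha/2\mu}.$$

Since $\delta$ is arbitrary, we conclude that for each $\eta$

$$\sup_{t\le t_*}\big|F(t,z+\sqrt\varepsilon\eta)-\Psi(t-t_\varepsilon,\eta)\big|\to0,\tag{18}$$

where

$$\Psi(s,\eta)=\sqrt{\frac\mu{2\pi}}\int_0^\infty\exp\Big[-\frac\mu2(r-\eta\cdot v)^2-e^{-\alpha s}\Big(\frac{\mu r^2}2\Big)^{-\alpha/2\mu}\Big]dr .$$

In the variable $\eta$ the equation for $F$ has unit diffusion and a drift of size $O(1+|\eta|)$. Interior parabolic estimates and (17) give $|\nabla_\eta F|\le C(1+|\eta|)$ on a fixed neighborhood of $z$. They also bound the second derivatives for bounded $\eta$. Hence (18) holds for the gradients in $\eta$ too, locally uniformly.

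### 4.3 The incubation profile

Short times are negligible. The probability of leaving a fixed small ball around $x$ before time $t_0$ is at most $Ce^{-c/\varepsilon t_0}$ for small $t_0$. By the interior estimate we can fix $t_0$ so that $J=o(k_+)$ on $(0,t_0]$. On this interval $\Phi(t-t_\varepsilon)\to0$ as well.

Now let $t_0\le t\le t_*$. Take a smooth, compactly supported cutoff $\chi$ equal to $1$ on $\{V\le h\}$. Let $\mathbf n$ be the normal to $\Sigma$ pointing into $A$. Green's formula applied to $J=-\int_A\partial_tF\,d\nu$ gives

$$J=\frac\varepsilon Z\int_\Sigma\chi\,\partial_{\mathbf n}F\,e^{-V/\varepsilon}dS+\varepsilon\int_A\nabla\chi\cdot\nabla F\,d\nu-\int_A(1-\chi)\,\partial_tF\,d\nu .$$

By the spectral theorem, $\|\partial_tF\|+\sqrt\varepsilon\|\nabla F\|\le Cp_{t_0}(x,x)^{1/2}\le e^{(V(x)+1)/\varepsilon}$. Also $\nu(V\ge h)\le e^{-(h-1)/\varepsilon}$. So the last two terms are $o(k_+)$ when $h$ is large.

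On the part of $\Sigma\cap\mathrm{supp}\,\chi$ outside a neighborhood of $z$ we have $Q(x,y)\ge V_*+c$. Indeed, $Q(x,y)=V_*$ would put $y$ on a shortest path from $x$ to $z$. By (9) and the interior estimate, this part also contributes $o(k_+)$.

Near $z$ we have $V-V_*\ge c|y-z|^2$ on $\Sigma$. We rescale and use dominated convergence with the gradient form of (18). Uniformly in $t$,

$$J=\frac{\varepsilon^{n/2}e^{-V_*/\varepsilon}}Z\;\partial_v\Psi(t-t_\varepsilon,0)\int_{v^\perp}e^{-\eta\cdot H_z\eta/2}\,d\eta+o(k_+).$$

The Gaussian integral equals $(2\pi)^{(n-1)/2}(\mu/|\det H_z|)^{1/2}$. Taking $\mu r^2/2$ as the variable of integration gives $\partial_v\Psi(s,0)=\sqrt{\mu/2\pi}\;\Phi(s)$. Therefore

$$J(t)=k_+\,[\Phi(t-t_\varepsilon)+o(1)].$$

Together with (14) and $\Phi(\infty)=1$, this proves (b).

The function $\Phi$ is the distribution function of a sum of two independent Gumbel variables, of scales $1/\alpha$ and $1/2\mu$. The first comes from relaxation in the well and the second from the climb to the saddle. The two terms of $t_\varepsilon$ have the same origins.

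### 4.4 The duration of the overshoot

Under the hypothesis of (c), $\Sigma$ is the mirror hyperplane. If $\sigma_\Sigma$ is its hitting time, then $N=\frac12\mathbb P_x(\sigma_\Sigma\le t)$, so $J\ge0$. By (a) and (14) we may assume $G(x)>0$.

Conjugation by $e^{-V/2\varepsilon}$ turns $-L$ into $-\varepsilon\Delta+|\nabla V|^2/4\varepsilon-\Delta V/2$. Its harmonic approximation at $z$ is $-\Delta_\eta+|H_z\eta|^2/4-\mathrm{tr}H_z/2$. With a Dirichlet condition on $\eta\cdot v=0$, this oscillator has lowest eigenvalue $\frac32\mu+\frac12\mu=2\mu$.

*Upper bound.* Let $D=(A\cap\{V<h\})\setminus\mathbb B(0,\rho)$, with $h$ large and $\rho$ small. The only critical point in $\overline D$ is $z$. The usual localization argument of the harmonic approximation [18], applied to odd functions, shows that the lowest Dirichlet eigenvalue of $-L$ on $D$ satisfies $\lambda_D\ge2\mu-o(1)$.

Let $s_t(y)$ be the probability of staying in $D$ until time $t$. By (8), (10) and $V(y)+Q(y,z)\ge V_*$,

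$$\|s_\ell\|^2\le\int_Ds_\ell\,d\nu\le e^{-(V_*-\delta)/\varepsilon}.$$

For $y\in\mathbb B(z,\rho)$ and $t\ge\ell+1$, the Cauchy–Schwarz inequality and (9) then give

$$s_t(y)\le p_2(y,y)^{1/2}\,\|s_{t-1}\|\le e^{\delta/\varepsilon}e^{-\lambda_D(t-1-\ell)}.$$

Consider paths started near $x$ with $\tau/\varepsilon-1\le\sigma_\Sigma\le t_*$. Those that leave $D$ before $\sigma_\Sigma$ have probability at most $e^{-(V_*-\delta)/\varepsilon}$, by (8) and the Markov property. Apart from the event in (10), the others visit $\mathbb B(z,\rho)$ before time $\ell$ and then stay in $D$ until $\sigma_\Sigma$. Their probability is at most $e^{-(Q(x,z)+2\mu\tau-3\delta)/\varepsilon}$.

The interior estimate for the nonnegative solution $J$ transfers these bounds to $J(t)$ for $\tau/\varepsilon\le t\le t_*$. With (14), this is the upper bound in (c).

*Lower bound.* Choose a Lipschitz path from $x$ to $z$, of finite duration $T$ and action at most $Q(x,z)+\delta$. By reflection we may take it in $\overline A$. Displace it by $2\sqrt\varepsilon\,v$, introducing the displacement gradually near its start.

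By Girsanov's formula, $X$ stays within $\sqrt\varepsilon$ of this path with probability at least $e^{-(Q(x,z)+2\delta)/\varepsilon}$. Indeed, the tube has a fixed positive probability under the shifted Wiener measure, and the stochastic integral in the density is $O(\varepsilon^{-1/2})$ in probability. On this event $X$ avoids $\Sigma$ and $X_T\in\mathbb B(z+2\sqrt\varepsilon v,\sqrt\varepsilon)$.

Let $D'$ be the half ball in $A$ of center $z$ and radius $r_2\sqrt\varepsilon$. After rescaling, its Dirichlet problem converges to that of the oscillator on a fixed half ball. For $r_2$ large and $\varepsilon$ small, the lowest eigenvalue is thus at most $2\mu+\delta$. The eigenfunction, normalized to have maximum one, is at least $c$ on the ball containing $X_T$.

Hence $X$ stays in $D'$ for a further time $\tau/\varepsilon$ with probability at least $ce^{-(2\mu+\delta)\tau/\varepsilon}$. From any point of $D'$ it then hits $\Sigma$ within unit time with probability at least $c$. So $J\ge e^{-(Q(x,z)+2\mu\tau+C\delta)/\varepsilon}$ somewhere in $[T+\tau/\varepsilon,\,T+\tau/\varepsilon+1]$. Both parts of (14) now give the lower bound, and (c) is proved.

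### 4.5 The quartic double well

Take $V(y)=(y^2-1)^2/4$, with the reactant minimum at $y=1$ instead of at the origin. Then

$$\omega=2,\quad\mu=1,\quad\xi(x)=\tfrac12(1-x^{-2}),\quad\gamma(r)=\frac r{\sqrt{1+r^2}},\quad\zeta=-\tfrac12 .$$

For $x>1$ every path to the saddle crosses the minimum, so $G=0$. With $K_1$ the modified Bessel function, (5) and (6) become

$$\frac{k(t)}{k_\infty}=\varrho\,K_1(\varrho)+o(1),\qquad\varrho=\frac{\sqrt{1-x^{-2}}}{\varepsilon}\,e^{-t}.$$

For $x=1$ the profile has $\alpha=4$, and $t_\varepsilon=\frac14\ln\frac1{4\varepsilon}+\frac12\ln\frac1{2\varepsilon}$.

For $0<x<1$ we have $G(x)=V(x)$. The rate exceeds the Kramers value by the factor $e^{(V(x)+o(1))/\varepsilon}$, and an exponentially large excess is still found at times up to $(1-o(1))V(x)/2\varepsilon$.

## 5. Conclusions

For a high barrier, the overshoot of the chemical rate is decided by the preparation, through the function $G$ in (4). If the particle has a shorter route to the saddle than the one through the minimum, the overshoot is exponentially large. In a symmetric potential it is sustained for a time $G/2\mu\varepsilon$ by paths that wait at the saddle. The transient is then much longer than the logarithmic relaxation time of the well.

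In $A_0$, and for a particle started at the minimum, the normalized rate follows the increasing profile (6) up to a uniformly vanishing error. In particular, for a smooth potential with $\zeta\ne0$ and a start at the bottom of the well, an overshoot of the kind proposed in [6] must vanish relative to the Kramers rate.

We have not determined the prefactor of the overshoot. Nor have we found the profile when $\zeta=0$, or on the boundary between the two regimes away from the minimum. The square well of [6] lies outside our smoothness assumptions.

## 6. Appendix

### 6.1 Proof of Lemma 2

Enlarge $K$ to $K'=\{V\le h\}$, with $h-\max_KV>\max_{K\times K}Q$. Reaching $\partial K'$ from $K$ then costs more than any transition within $K$. Covering $\partial K'$ by finitely many balls, we see that it suffices to prove (8) for the process stopped at $\partial K'$, for all $y,y'\in K'$.

For smooth $\psi$ and $f=e^{(V+\psi)/2\varepsilon}$ we have

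$$\frac{Lf}f=\frac{|\nabla\psi|^2-|\nabla V|^2}{4\varepsilon}+\frac{\Delta V+\Delta\psi}2 .$$

With $\psi=0$ this is at most $-c/\varepsilon$ away from the critical points. Optional stopping bounds the probability in (10) by $e^{(C-c\ell)/\varepsilon}$, which proves (10).

Next let $\psi$ be $d(y,\cdot)$ mollified at scale $\sqrt\varepsilon$. On $K'$,

$$|\nabla\psi|\le|\nabla V|+C\sqrt\varepsilon,\qquad|\Delta\psi|\le C/\sqrt\varepsilon,\qquad|\psi-d(y,\cdot)|\le C\sqrt\varepsilon .$$

So $Lf\le C\varepsilon^{-1/2}f$, and optional stopping gives

$$\mathbb P_y\big(X\text{ visits }\mathbb B(y',\rho)\text{ by time }2\ell\big)\le\exp\Big[\frac{C\ell}{\sqrt\varepsilon}-\frac{Q(y,y')-C\rho}\varepsilon\Big].\tag{19}$$

To reach the time $t_*$, let $\sigma_j$ be the first time after $j\ell$ at which $X$ is within $\rho$ of a critical point, and call that point $c_j$. By (10), outside an event of probability at most $t_*e^{-c\ell/\varepsilon}$, we have $\sigma_j\le(j+1)\ell$ for every interval completed before stopping and before $t_*$.

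A visit to $\mathbb B(y',\rho)$ thus produces a chain $y,c_0,c_1,\dots,y'$ whose steps each last at most $2\ell$. Erasing its loops leaves at most four steps, since there are three critical points. Fix the indices and endpoints of these steps. The strong Markov property, (19) and the triangle inequality for $Q$ bound their joint probability by $e^{-(Q(y,y')-C\rho-o(1))/\varepsilon}$. There are only polynomially many choices in $1/\varepsilon$, which proves (8).

Finally, the interior estimate bounds $p_t(y,y')$ by a power of $1/\varepsilon$ times $e^{V(y')/\varepsilon}\sup_{s\le t}\mathbb P_y(X_s\in\mathbb B(y',\varepsilon))$. Since $\Gamma(y,y')=V(y')-Q(y,y')$, this gives (9). ∎

### 6.2 Proof of Lemma 4

Let $d\Xi=-H_z\Xi\,dt+\sqrt2\,dW$ with $\Xi_0=\eta$, and put $Y_t=\Xi_t-Re^{\mu t}v$. Then $Y$ solves the same linear equation. Its component along $v$ is the stationary process $-\sqrt2\int_t^\infty e^{\mu(t-s)}v\cdot dW_s$, and its other components are stable Ornstein–Uhlenbeck processes. So $|Y_t|\le\ell$ for all $t\le\ell/2\mu+S'$, with probability tending to one. We argue pathwise on this event, with $|R|$ bounded by an arbitrary constant.

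Put $\gamma_t=\gamma(\sqrt\varepsilon Re^{\mu t})$ and $E_t=X_t-\gamma_t-\sqrt\varepsilon Y_t$. Then $E_0=O(\varepsilon)$ and

$$\dot E=-\nabla V(\gamma_t+\sqrt\varepsilon Y+E)+\nabla V(\gamma_t)+\sqrt\varepsilon H_zY .$$

On bounded sets $-\mathrm{Hess}\,V(y)\le\mu+C|y-z|$. As long as $|E|\le\varepsilon^{1/4}$, it follows that

$$\frac{d|E|}{dt}\le\big(\mu+C|\gamma_t-z|+C\varepsilon^{1/4}\big)|E|+C\big(|\gamma_t-z|+\sqrt\varepsilon\,\ell\big)\sqrt\varepsilon\,\ell .$$

We have $|\gamma_t-z|\le C\sqrt\varepsilon e^{\mu t}$, whose integral over the time interval is bounded. Gronwall's lemma gives $|E_t|\le C\varepsilon\ell^2e^{\mu t}\le C\sqrt\varepsilon\,\ell^2$. So the restriction $|E|\le\varepsilon^{1/4}$ is never violated for small $\varepsilon$, and the lemma follows. ∎
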